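\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Kb}{\bar{K}}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}{Remark}[section]

\begin{document}
\title{The optimal \textsc{Ax-Sen-Tate} constant of an arbitrary extension, and application to non-abelian Galois cohomology.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field is perfect of characteristic $p$, and let $\pi$ be a uniformizer. Fix an algebraic closure $\Kb$, with completion $C$ and valuation $v$ such that $v(p)=1$. For $K\subset M\subset\Kb$ put $G_M=\gal(\Kb/M)$, and write $G=G_K$. When $M/K$ is finite, $e_M$ is the absolute ramification index of $M$. For $x\in C$ we set
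$$\Delta(x)=\inf_{\sigma\in G}v(\sigma x-x),\qquad d_M(x)=\sup_{y\in M}v(x-y).$$
The supremum is attained if $M/K$ is finite. We also set
$$c_m=\frac1{p^m(p-1)}\quad(m\geq-1),\qquad u_*=c_{-1}=\frac p{p-1}.$$
\textsc{Ax} \cite{ax} deduced the equality $C^G=K$ from the inequality $d_K(x)\geq\Delta(x)-p/(p-1)^2$. \textsc{Le Borgne} showed that the best constant is $c_0$. This is a consequence of the following formula, where $\pi_0=\pi$, $\pi_{m+1}^p=\pi_m$ and $K_m=K(\pi_m)$.

\begin{theo}[Le Borgne \cite{lb}]\label{LB}
For every $x\in C$ one has $\Delta(x)=\inf_{m\geq0}\,(d_{K_m}(x)+c_m)$.
\end{theo}

Its proof is a computation in the basis of powers of $\pi_m$, and is specific to the Kummer tower. We determine here the optimal constant when $K_m$ is replaced by \emph{any} algebraic extension $M$ of $K$, finite or not, Galois or not.

For $u>0$, let $G^u$ be the ramification group which has index $e_Ku$ in the usual upper numbering. Put $n_M(u)=[G^u:G^u\cap G_M]$ and
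$$\psi_M(u)=\int_0^u\frac{dw}{n_M(w)},\qquad \delta_M=\int_0^\infty\Big(1-\frac1{n_M(w)}\Big)dw.$$
When $M/K$ is finite, $\psi_M$ is the Herbrand function with both axes rescaled so that $v(p)=1$, and $\delta_M=v(\mathfrak d_{M/K})-1/e_K+1/e_M$ is the logarithmic different. An element of $\Kb$ has \emph{conductor at most $u$} if it is fixed by $G^w$ for all $w>u$.

\begin{theo}[Theorem \ref{main}]\label{A}
Let $M/K$ be algebraic. For every $x\in C$,
$$d_M(x)\geq\Delta(x)-\frac1p\,\psi_M\Big(\frac p{p-1}\Big).$$
For the elements of conductor at most $u\leq u_*$, the constant improves to $\psi_M(u)/p$. For every $M$, both constants are the smallest possible non-negative ones.
\end{theo}

For $M=K_m$ the constant is $c_m$. For $K=\Q_p$ and $M=\Q_p(\mu_{p^n})$, $n\geq2$, it is $(2-\frac1p)c_{n-1}$. We can then find all the formulas which have the shape of Theorem \ref{LB}.

\begin{theo}[Theorem \ref{towers}]\label{Bt}
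Let $K=M_0\subsetneq M_1\subsetneq\cdots$ be finite extensions, and let $\kappa_0\geq\kappa_1\geq\cdots$ be positive numbers. The formula $\Delta(x)=\inf_m(d_{M_m}(x)+\kappa_m)$ holds for all $x\in C$ if and only if, for all $m$,
$$\kappa_m=c_m,\qquad[M_{m+1}:M_m]=p,\qquad\delta_{M_{m+1}/M_m}\geq p^{-m}.$$
\end{theo}

In the Kummer tower each step has $\delta=1$, which is much more than is needed. The formula holds even in some towers of bounded different.

The second part treats matrices of any size, and more generally the units of a Banach algebra. The optimal constant is then given by another invariant. Let $\Theta:[0,\infty]\to[0,c_0]$ be the function with $\Theta(m)=c_m$ at the integers, affine between consecutive integers, and with $\Theta(\infty)=0$.

\begin{theo}[Theorems \ref{nc} and \ref{ncopt}]\label{Cn}
Let $M/K$ be algebraic, $\B$ a $K$-Banach algebra, and $X\in(\B\widehat\otimes_KC)^\times$. Then
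$$\sup_{Y\in\B\otimes_KM}v(X^{-1}Y-1)\ \geq\ \inf_{\sigma\in G}v(X^{-1}\sigma X-1)-\Theta(\delta_M).$$
For every $M$, no smaller non-negative constant is valid for all finite-dimensional $\B$.
\end{theo}

For $M=K_m$ the constant is again $c_m$, so the bounds of \textsc{Le Borgne} hold for $GL_n$, uniformly in $n$. For the cyclotomic field above it is $(2-p^{1-n})c_{n-1}$, which exceeds the constant of Theorem \ref{A} when $n\geq3$. Optimality in Theorem \ref{Cn} refers to the class of all algebras; we do not determine the best constant for each fixed algebra.

Apart from \cite{lb}, the closest earlier results are the following. When $\delta_M=\infty$, the fact that the constants vanish is the almost \'etale descent of \textsc{Tate} \cite{tate}, extended to deeply ramified fields by \textsc{Coates} and \textsc{Greenberg} \cite{cg}. \textsc{Sen} \cite{sen1} bounded the exponent of $H^1(G,\Or_{\Kb})$. More recently, \textsc{Barthel}, \textsc{Schlank}, \textsc{Stapleton} and \textsc{Weinstein} \cite{bssw} made the estimates of \textsc{Tate} explicit in $\Z_p$-extensions, and \textsc{He} \cite{he} computed the cohomology of much more general valued fields up to bounded torsion. To my knowledge the optimal constant of a general $M$ had not been determined. Theorem \ref{LB} is used in the proofs of Theorems \ref{A} and \ref{Bt}. The proof of Theorem \ref{Cn} is independent of it, and uses the normalized traces of \textsc{Tate} and the successive approximations of \textsc{Sen} \cite{sen2} (see also \cite{bc}). The idea of looking at $H^1(G,GL_n(\Or_{\Kb}))$ is suggested at the end of \cite{lb}.

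\section{Optimization of the theorem of \textsc{Ax} for an arbitrary extension.}
We first bound the loss in terms of the conductor. We then show that the conductor can always be brought below $u_*$, and we construct elements for which the bound is sharp.

\subsection{Ramification groups.}
We write $G_E^u$, $\psi_{M/E}$ and $\delta_{M/E}$ when the base field is $E$. The function $n_M$ is non-increasing. By monotone convergence, $\psi_M=\inf\psi_{M'}$ and $\delta_M=\sup\delta_{M'}$, where $M'$ runs over the finite subextensions of $M$. We recall some standard facts on finite extensions, in our normalization. See \cite[Chap.~III--V]{ser}, and \cite[Appendice]{del} for extensions which are not Galois.
\begin{itemize}
\item[(R1)] One has $G^u\cap G_M=G_M^{\psi_M(u)}$. In a tower, $\psi_N=\psi_{N/M}\circ\psi_M$ and $\delta_N=\delta_{N/M}+\delta_M$. If $K'/K$ is tame, then $G_{K'}^u=G^u$, so replacing $M/K$ by $MK'/K'$ changes neither $\psi$ nor $\delta$.
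\item[(R2)] If $\sigma\in G^u$ and $y\in M$, then $v(\sigma y-y)\geq v(y)+\psi_M(u)$. Suppose that $M/K$ is Galois and that $\sigma\neq1$ lies in its wild inertia group. Put $i(\sigma)=\min_{y\in M^\times}v(\sigma y/y-1)$. The minimum is attained whenever $e_Mv(y)$ is prime to $p$. It equals $\psi_M(u)$, where $u$ is the largest number such that $\sigma$ comes from $G^u$.
\item[(R3)] If $M/K$ is totally ramified of degree $p$, then $0<\delta_M\leq1$ and $\psi_M(u)=\max(u/p,u-\delta_M)$. Suppose moreover that it is cyclic, with generator $h$ and upper break $w$. Then $i(h)=w/p=\delta_M/(p-1)\leq c_0$, and some $\theta\in M$ has trace $1$ and $v(\theta)\geq-\delta_M$.
\item[(R4)] A tame extension $K'/K$ has an integral element of trace $1$. It has bases $(b_l)$ and $(b_l^*)$, dual for the trace, with $v(b_l)+v(b_l^*)=0$. For a $K$-embedding $\tau:K'\to\Kb$, the sum $\sum_lb_l^*\tau(b_l)$ is $1$ if $\tau$ is the inclusion and $0$ otherwise.
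\end{itemize}
For instance $\delta_{K_{m+1}/K_m}=1$, so that $\delta_{K_m}=m$ and $\psi_{K_m}(u_*)=u_*/p^m$.

\subsection{A bound in terms of the conductor.}
The bound will serve in both parts, so we prove it for algebras. A $K$-Banach algebra $\B$ is a unital $K$-algebra, complete for a $K$-vector space valuation $v$ with $v(1)=0$ and $v(ab)\geq v(a)+v(b)$. We give $\B_M=\B\otimes_KM$ the tensor product valuation, and $\B_C$ denotes the completion of $\B_{\Kb}$. For a bounded operator $f$ put $v(f)=\inf_z(v(fz)-v(z))$. A lower bound for $v(f)$, where $f$ is a $K$-linear operator on $M$, remains valid on $\B_M$.

For $X\in\B_C^\times$ we write $U_\sigma(X)=X^{-1}\sigma X$. This is a cocycle: $U_{\sigma\tau}=U_\sigma\,\sigma(U_\tau)$. If $v(W-1)>0$, then $U_\sigma(XW)-1=W^{-1}\big((U_\sigma(X)-1)\sigma W+\sigma W-W\big)$, whence
\begin{equation}\label{twist}
v(U_\sigma(XW)-1)\geq\min\big(v(U_\sigma(X)-1),\,v(\sigma W-W)\big).
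\end{equation}

\begin{prop}\label{key}
Let $M/K$ be finite, $X\in\B_{\Kb}^\times$ and $B>0$. Suppose that $v(U_\sigma(X)-1)\geq B$ for all $\sigma\in G_M$, and that
$$v(U_\sigma(X)-1)\geq B+\psi_M(u)/p\qquad\text{for all }u>0\text{ and }\sigma\in G^u\cap G_M.$$
Then there is $Y\in\B_M^\times$ with $v(X^{-1}Y-1)\geq B$.
\end{prop}
\begin{proof}
By (R1) we may take $M=K$, so that $\psi_M(u)=u$. Let $L/K$ be a finite Galois extension with $X\in\B_L^\times$.

Assume first that $L/K$ is totally ramified of $p$-power degree. We argue by induction on the degree, the case $L=K$ being trivial. Let $w$ be the largest upper break of $L/K$. The image of $G^w$ is a non-trivial normal subgroup of the $p$-group $\gal(L/K)$, so it contains a central element $h$ of order $p$. Put $i=i(h)=\psi_L(w)$. Since $n_L\geq p$ on $(0,w]$,
\begin{equation}\label{slope}
i-\psi_L(u)\leq(w-u)/p\qquad(0\leq u\leq w).
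\end{equation}
Put $A=B+w/p$, so that $A-i\geq B$. The operator $\Gamma(z)=X^{-1}h(Xz)$ on $\B_L$ satisfies $\Gamma^p=1$, $v(\Gamma-h)\geq A$ and $v(\Gamma-1)\geq i$. By (R3) there is $\theta\in L$ with $\sum_{k=0}^{p-1}h^k\theta=1$ and $v(\theta)\geq-(p-1)i\geq-1$. The element $W=\sum_{k=0}^{p-1}\Gamma^k\theta$ is fixed by $\Gamma$, and
$$W-1=\sum_{k=1}^{p-1}\binom p{k+1}\big((\Gamma-1)^k-(h-1)^k\big)\theta.$$
The operator in parentheses has valuation at least $A+(k-1)i$. So the term $k=p-1$ has valuation at least $A-i$. The other terms have a coefficient divisible by $p$, and so have valuation at least $A$. Thus $v(W-1)\geq A-i\geq B$, and $XW$ is fixed by $h$.

If $\sigma\in G^u$ with $u\leq w$, then (R2) and \eqref{slope} give
$$v(\sigma W-W)\geq A-i+\psi_L(u)\geq B+u/p.$$
If $u>w$, then $G^u$ fixes $W$. By \eqref{twist}, $XW$ satisfies the hypotheses of the proposition. We conclude by the induction hypothesis for $L^h/K$.

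In general, let $K'$ be the maximal tame subextension of $L/K$. The first case, applied to $L/K'$, gives $X'\in\B_{K'}^\times$ with $v(X^{-1}X'-1)\geq B$. Take $\theta\in\Or_{K'}$ of trace $1$ and $Y=\Tr_{K'/K}(\theta X')$. Then $X'^{-1}Y-1=\sum_{\sigma\in\gal(K'/K)}\sigma(\theta)(U_\sigma(X')-1)$ has valuation at least $B$, by \eqref{twist}.
\end{proof}

\begin{cor}\label{cond}
If $x\in\Kb$ has conductor at most $u$, then $d_M(x)\geq\Delta(x)-\psi_M(u)/p$ for every algebraic extension $M/K$.
\end{cor}
\begin{proof}
We may assume that $M/K$ is finite and $x\notin K$. Multiplying $x$ by a power of $p$, we may also assume that $B=\Delta(x)-\psi_M(u)/p$ is positive. Apply Proposition \ref{key} to $\B=K[\varepsilon]/(\varepsilon^2)$, with orthonormal basis $1,\varepsilon$, and to $X=1+x\varepsilon$. We obtain $Y=y_0+y_1\varepsilon$ with $v(y_0-1)\geq B$ and $v(y_1-y_0x)\geq B$. Hence $v(x-y_1/y_0)\geq B$.
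\end{proof}

\subsection{Study of some \textsc{Artin-Schreier} extensions.}
The conductor of $\pi_m$ tends to infinity with $m$. We shall replace these elements by nearby ones of bounded conductor. They come from Artin--Schreier equations in characteristic zero, a device which goes back to \cite{mw}.

\begin{lem}\label{AS}
Let $q=p^f$ with $f\geq1$. Let $r,s$ be positive integers prime to $p$ such that $w=r/(se_K)<u_*$. Put $K'=K(\pi^{1/s},\mu_{s(q-1)})$ and $\beta=\pi^{-r/s}$, and let $\xi^q-\xi=\beta$. Then $K'(\xi)/K'$ is Galois and totally ramified of degree $q$. Its only upper break is $w$, and $v(\sigma\xi-\xi)=0$ for every $\sigma\neq1$ in its Galois group.
\end{lem}
\begin{proof}
We have $v(\xi)=-w/q$, and $e_{K'}w=r$ is prime to $p$. So the extension is totally ramified of degree $q$. Consider
$$(\xi+T)^q-(\xi+T)-\beta=T^q-T+\sum_{0<k<q}\binom qk\xi^{q-k}T^k.$$
The $k$-th coefficient of the sum has valuation $f-v(k)-(1-k/q)w$. If $v(k)=f-1$, this is at least $1-(1-1/p)w>0$. Otherwise it is at least $2-w>0$. By Hensel's lemma the polynomial has $q$ roots in $K'(\xi)$, which lift the elements of $\mathbb F_q$. Thus the extension is Galois and $v(\sigma\xi-\xi)=0$ for $\sigma\neq1$. By (R2), $i(\sigma)=w/q$ for all $\sigma\neq1$, so the only upper break is $w$.
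\end{proof}

The numbers $w$ allowed in the lemma are dense in $(0,u_*)$.

\begin{prop}\label{reduce}
Let $x\in C$ and $A<\Delta(x)$. There is $x'\in\Kb$ of conductor less than $u_*$ such that $v(x-x')\geq A$.
\end{prop}
\begin{proof}
Choose $0<\eta<1$ with $A'=A+\eta<\Delta(x)$, and $n\geq1$ with $c_n\leq\eta$. Theorem \ref{LB} gives $y_m\in K_m$ with $v(x-y_m)\geq A'-c_m$. In particular $v(x-y_n)\geq A$. Expanding $y_m-y_{m-1}$ in the orthogonal basis of powers of $\pi_m$, we obtain
$$y_n=y_0+\sum_{m=1}^n\sum_{0\leq k<p^m}a_{m,k}\pi_m^k,\qquad a_{m,k}\in K,\quad v(a_{m,k}\pi_m^k)\geq A'-u_*/p^m.$$
In Lemma \ref{AS}, take $q\geq p^n$ and $w$ such that $\rho=w(1-1/q)\geq u_*-\eta$. Then $v(\xi^q/\beta-1)=\rho$. Choose integers $a,b$ with $bq-ar=1$, and put $z=\xi^{as}\pi^b$. This element has conductor at most $w$, and $v(z^q/\pi-1)\geq\rho$.

A unit $t$ with $v(t-1)<c_0$ satisfies $v(t^p-1)=p\,v(t-1)$. Since $\rho<pc_0$, it follows that $v(z^{q/p^m}/\pi_m-1)\geq\rho/p^m$ for $m\leq n$. Let $x'$ be obtained from the expression of $y_n$ by substituting $z^{q/p^m}$ for each $\pi_m$. The term of index $(m,k)$ changes by an element of valuation at least $A'-(u_*-\rho)/p^m\geq A$.
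\end{proof}

\subsection{The optimal constant.}
\begin{thm}\label{main}
Let $M/K$ be algebraic and $0<u\leq u_*$.
\begin{itemize}
\item[(i)] Every $x\in C$ satisfies $d_M(x)\geq\Delta(x)-\psi_M(u_*)/p$.
\item[(ii)] Every $x\in\Kb$ of conductor at most $u$ satisfies $d_M(x)\geq\Delta(x)-\psi_M(u)/p$.
\item[(iii)] If $0\leq c<\psi_M(u)/p$, some $x\in\Kb$ of conductor at most $u$ satisfies $d_M(x)<\Delta(x)-c$.
\end{itemize}
\end{thm}
\begin{proof}
Assertion (ii) is Corollary \ref{cond}. For (i), let $A<\Delta(x)$ and take $x'$ as in Proposition \ref{reduce}. Then $\Delta(x')\geq A$, so $d_M(x')\geq A-\psi_M(u_*)/p$ by (ii). The same bound holds for $d_M(x)$, and we let $A$ tend to $\Delta(x)$.

We prove (iii). Since $\psi_M(u)>0$, the non-increasing function $n_M$ is finite and constant on some interval $(u_0,u)$. Apply Lemma \ref{AS} with $q=p$ and with $w\in(u_0,u)$ so close to $u$ that $\psi_M(w)>pc$. For $w<w'<u$, the equality $n_M(w)=n_M(w')$ gives $G^w=G^{w'}(G^w\cap G_M)$. The group $G^{w'}$ acts trivially on $K'(\xi)$, whereas $G^w$ does not. So some $\sigma\in G^w\cap G_M$ moves $\xi$.

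Let $y\in MK'$, say $y\in M'K'$ with $M'\subset M$ finite over $K$. Put $N=M'K'(\xi)$. Then $n_N\leq p\,n_{M'}\leq p\,n_M$. Since $\sigma y=y$, (R2) gives
$$0=v\big(\sigma(\xi-y)-(\xi-y)\big)\geq v(\xi-y)+\psi_N(w)\geq v(\xi-y)+\psi_M(w)/p.$$
Hence $d_{MK'}(\xi)\leq-\psi_M(w)/p<-c$.

It remains to pass from $K'$ to $K$. Let $S\ni1$ be a set of representatives of $G/G_{K'}$. With the bases of (R4), put $x_l=\sum_{\tau\in S}\tau(b_l\xi)$. These elements have conductor at most $w$. They satisfy $\Delta(x_l)\geq v(b_l)$, because $G_{K'}$ fixes $\xi$ modulo $\Or_{\Kb}$. Moreover $\xi=\sum_lb_l^*x_l$. If $d_M(x_l)\geq\Delta(x_l)-c$ held for all $l$, we would get $d_{MK'}(\xi)\geq-c$. So one of the $x_l$ has the required property.
\end{proof}

For $M=K$, the next statement is the bound of \textsc{Sen} \cite[Theorem 3]{sen1}. Coefficients are discrete.

\begin{cor}
Let $M/K$ be finite. The image of $H^1(G,\Or_{\Kb})\to H^1(G_M,\Or_{\Kb})$ is killed by every $\lambda\in\Or_M$ with $v(\lambda)\geq\psi_M(u_*)/p$.
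\end{cor}
\begin{proof}
A cocycle has the form $\sigma\mapsto\sigma x-x$ with $\Delta(x)\geq0$. By Theorem \ref{main}, $\lambda(x-y)\in\Or_{\Kb}$ for some $y\in M$.
\end{proof}

\subsection{Towers with an exact formula.}
\begin{thm}\label{towers}
Let $K=M_0\subsetneq M_1\subsetneq\cdots$ be finite extensions, and let $\kappa_0\geq\kappa_1\geq\cdots$ be positive. The following are equivalent:
\begin{itemize}
\item[(i)] $\Delta(x)=\inf_m(d_{M_m}(x)+\kappa_m)$ for all $x\in C$;
\item[(ii)] $\kappa_m=c_m$, $[M_{m+1}:M_m]=p$ and $\delta_{M_{m+1}/M_m}\geq p^{-m}$ for all $m$.
\end{itemize}
\end{thm}
\begin{proof}
For a tower whose steps are totally ramified of degree $p$, (R1) and (R3) show that the conditions on $\delta$ in (ii) are equivalent to
\begin{equation}\label{extremal}
\psi_{M_m}(u_*)=u_*/p^m\quad\text{for all }m.
\end{equation}

$(i)\Rightarrow(ii)$. Every $y\in M_{m+1}$ satisfies $\Delta(y)\geq v(y)+\kappa_m$. A non-trivial tame extension contains some $y\neq0$ with $\Delta(y)=v(y)$. Hence $M_{m+1}/K$ is totally ramified, of degree $p^n$ for some $n\geq1$. A uniformizer $\varpi$ of $M_{m+1}$ has $d_{K_{n-1}}(\varpi)=v(\varpi)$, so Theorem \ref{LB} gives $\kappa_m\leq c_{n-1}$. Together with Theorem \ref{main}(iii), this yields
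$$\frac{c_0}{[M_m:K]}\leq\frac{\psi_{M_m}(u_*)}p\leq\kappa_m\leq\frac{p\,c_0}{[M_{m+1}:K]}.$$
Since $[M_{m+1}:M_m]\geq p$, these are all equalities. So the steps have degree $p$, $\kappa_m=c_m$, and \eqref{extremal} holds.

$(ii)\Rightarrow(i)$. The steps have $\delta>0$, so they are totally ramified and \eqref{extremal} holds. Theorem \ref{main}(i) gives $\Delta(x)\leq d_{M_m}(x)+c_m$ for all $m$.

Also, \eqref{extremal} forces $n_{M_m}(w)=p^m$, that is $G=G^wG_{M_m}$, for all $w<u_*$. By (R2), $\Delta(y)\geq v(y)+c_{m-1}$ for $y\in M_m$. Let $A<\inf_m(d_{M_m}(x)+c_m)$, and choose $y_m\in M_m$ with $v(x-y_m)\geq A-c_m$. Then $\Delta(y_m-y_{m-1})\geq A$ for all $m\geq1$, so $\Delta(y_m)\geq A$. Therefore $\Delta(x)\geq A-c_m$ for all $m$, and $\Delta(x)\geq A$.
\end{proof}

\begin{rmq}
Fix an integer $r$ prime to $p$ with $e_Ku_*\leq r<pe_Ku_*$. Take $M_1=K_1$. For $m\geq1$, obtain $M_{m+1}$ by adjoining a root of $T^p-T-\varpi^{-r}$, where $\varpi$ is a uniformizer of $M_m$. Lemma \ref{AS} and (R3) give $p^{-m}\leq\delta_{M_{m+1}/M_m}<p^{1-m}$. This tower satisfies the theorem and has bounded different. So, unlike the Kummer tower, it is not arithmetically profinite.
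\end{rmq}

\section{Application to non-abelian cohomology.}
Let $\B$ be a $K$-Banach algebra. For $X\in\B_C^\times$ put
$$\Delta^\times(X)=\inf_{\sigma\in G}v(U_\sigma(X)-1),\qquad d_M^\times(X)=\sup_{Y\in\B_M}v(X^{-1}Y-1).$$
Taking $Y=0$ shows that $d_M^\times(X)\geq0$. The function $\Theta$ is convex, so it is the maximum of its affine pieces:
\begin{equation}\label{theta}
\Theta(\delta)=\max_{j\geq0}\frac{u_*+j-\delta}{p^{j+1}}\qquad(\delta<\infty).
\end{equation}
The maximum is attained at $j=\lfloor\delta\rfloor$. The role of Proposition \ref{reduce} will be played by a descent to a cyclic extension whose breaks are the numbers $u_*+j$. The next lemma compares these breaks with $\Theta$.

\begin{lem}\label{herb}
If $M/K$ is finite and $j\geq0$ is an integer, then $\psi_M(u_*+j)\leq p^{j+1}\Theta(\delta_M)$.
\end{lem}
\begin{proof}
For $u>0$ let $\ell(u)$ be the minimum of $p^nu-n$ over the integers $n\geq0$. Then $\ell(u/p)\leq\ell(u)-1$, and $\ell(u-\delta)\leq\ell(u)-\delta$ for $0\leq\delta<u$. By (R3), the inequality
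$$\ell(\psi_M(u))\leq\ell(u)-\delta_M$$
holds for totally ramified extensions of degree $p$. After a tame base change every finite extension is a tower of these, so it holds in general by (R1). Now $\ell(u)\leq u$. Hence $w=\psi_M(u_*+j)$ satisfies $p^nw-n\leq u_*+j-\delta_M$ for some $n\geq0$. Dividing by $p^{j+n+1}$ and using \eqref{theta}, we get $w/p^{j+1}\leq\Theta(\delta_M)$.
\end{proof}

\subsection{Study of a cyclic tower.}
Let $K^\circ$ be the maximal unramified extension of $K(\mu_p)$. By a theorem of \textsc{Lang} it has cohomological dimension at most $1$ \cite[Chap.~II, \S3.3]{sercg}. So the Kummer character $G_{K^\circ}\to\Z/p$ of $\pi$ lifts to a continuous surjection
$$\alpha:G_{K^\circ}\to\Z_p,$$
which we fix. For each $n\geq1$, the character $\alpha\bmod p^n$ extends to $G_{K'}$ for some finite subextension $K'$ of $K^\circ/K$. The extended character defines a totally ramified cyclic extension $N_n/K'$ of degree $p^n$. Let $\gamma$ generate its Galois group, and let $N_m$ be the subextension of degree $p^m$. We write $\Phi_k$ for the $k$-th cyclotomic polynomial.

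\begin{lem}\label{cyclic}
\begin{itemize}
\item[(i)] One has $\alpha(G^u)=p^{j(u)}\Z_p$, where $j(u)$ is the least integer $j\geq0$ with $u\leq u_*+j$.
\item[(ii)] Let $0\leq m\leq n$. On $N_m$ one has $v(\gamma-1)\geq c_{m-1}$. There is a $\gamma$-stable decomposition $N_n=N_m\oplus\Xx$ of $K'$-vector spaces, whose projections have valuation $\geq0$, such that $\gamma-1$ has on $\Xx$ an inverse of valuation $\geq-c_m$.
\end{itemize}
\end{lem}
\begin{proof}
Since $\delta_{K_1}=1$, the break of $N_1/K'$ is $u_*$. This is then the first break of $N_n/K'$, so $i(\gamma)=u_*/p^n=c_{n-1}$ on $N_n$. The binomial formula gives $i(\sigma^p)\geq\min(p\,i(\sigma),i(\sigma)+1)$. Hence $i(\gamma^{p^j})\geq c_{n-1-j}$ for $j<n$. A strict inequality would propagate to $i(\gamma^{p^{n-1}})>c_0$, contrary to (R3). So equality holds throughout.

The upper breaks $u_0<\dots<u_{n-1}$ therefore satisfy $\psi_{N_n}(u_j)-\psi_{N_n}(u_{j-1})=c_{n-1-j}-c_{n-j}=p^{j-n}$. This is also the slope of $\psi_{N_n}$ between $u_{j-1}$ and $u_j$. Thus $u_j=u_*+j$, which proves (i). The formula for $i(\gamma)$, applied to $N_m$, gives the first claim of (ii).

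For $1\leq j\leq n$, the element $g=\gamma^{p^{j-1}}$ has $v(g-1)=c_0$ on $N_j$. So $\Tr_{N_j/N_{j-1}}=\Phi_p(g)$ has valuation at least $1$. Let $\Xx_j\subset N_j$ be its kernel. The normalized traces give a decomposition $N_n=N_m\oplus\bigoplus_{m<j\leq n}\Xx_j$ with projections of valuation $\geq0$. Write $\Phi_{p^j}(1+T)=T^d+pTQ(T)+p$, with $Q\in\Z[T]$ and $d=1/c_{j-1}$. On $\Xx_j$ we have $\Phi_{p^j}(\gamma)=0$, so
$$(\gamma-1)^{-1}=-p^{-1}(\gamma-1)^{d-1}-Q(\gamma-1).$$
This operator has valuation at least $(d-1)c_{j-1}-1=-c_{j-1}\geq-c_m$.
\end{proof}

\subsection{The inequality for Banach algebras.}
\begin{thm}\label{nc}
For every algebraic extension $M/K$ and every $X\in\B_C^\times$,
$$d_M^\times(X)\geq\Delta^\times(X)-\Theta(\delta_M).$$
\end{thm}
\begin{proof}
We may assume that $M/K$ is finite. Put $\Theta=\Theta(\delta_M)$ and $m=\lceil\delta_M\rceil$, so that $c_m\leq\Theta<c_{m-1}$. There is nothing to prove if $\Delta^\times(X)\leq\Theta$. Otherwise let $\Theta<A<A'<\Delta^\times(X)$. It suffices to show that $d_M^\times(X)\geq A-\Theta$. We move $X$ first into $\B_{N_n}$ for a large $n$, then into $\B_{N_m}$, and finally into $\B_M$.

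\emph{First step.} Approximating $X$ and $X^{-1}$, we may assume that $X\in\B_{\Kb}^\times$ and $\Delta^\times(X)\geq A'$. Then $X$ is fixed by some $G^u$. By Lemma \ref{cyclic}(i), $\psi_{N_n}(u)\leq up^{j(u)-n}$. Choose $n>m$ so large that $\psi_{N_n}(u)/p\leq A'-A$, and apply Proposition \ref{key} to the field $N_n$ with $B=A$. In view of \eqref{twist}, we are reduced to the case where $X\in\B_{N_n}^\times$ and $\Delta^\times(X)\geq A$.

\emph{Second step.} Write $U=U_\gamma(X)=1+U_1+U_2$ with $U_1\in\B_{N_m}$ and $U_2\in\B\otimes\Xx$. Both have valuation at least $A$. By Lemma \ref{cyclic}(ii) there is $Z$ with $(\gamma-1)Z=-U_2$ and $v(Z)\geq v(U_2)-c_m>0$. Then
$$U\,\gamma(1+Z)-(1+Z)(1+U_1)=(U-1)\gamma Z-ZU_1$$
has valuation at least $v(U_2)+A-c_m$. So replacing $X$ by $X(1+Z)$ preserves the inequality $v(U-1)\geq A$, and increases $v(U_2)$ by at least $A-c_m>0$. Iterating, we obtain in the limit $X'\in\B_{N_n}^\times$ with
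$$v(X^{-1}X'-1)\geq A-c_m\geq A-\Theta,\qquad U_\gamma(X')\in\B_{N_m},\qquad v(U_\gamma(X')-1)\geq A.$$

Consider the operator $\Gamma(z)=U_\gamma(X')\gamma(z)$ on $\B_{N_m}$. It satisfies $\Gamma^{p^n}=1$ and $\Gamma^k(1)=U_{\gamma^k}(X')$. Moreover $v(\Gamma-1)\geq t$, where $t=\min(A,c_{m-1})>\Theta$. For $1\leq k\leq m$ we have $(p^k-p^{k-1})t\leq1$. Since $\Phi_{p^k}(T)\equiv(T-1)^{p^k-p^{k-1}}\bmod p$, it follows that $v(\Phi_{p^k}(\Gamma))\geq(p^k-p^{k-1})t$. Factoring $\Gamma^{p^j}-1$, we deduce that
\begin{equation}\label{powers}
v\big(U_{\gamma^{p^j}}(X')-1\big)\geq A+(p^j-1)t\geq A-\Theta+p^j\Theta
\end{equation}
for $0\leq j\leq m$, and that $v(\Gamma^{p^m}-1)\geq p^mt>c_0$.

If an operator $f$ has $v(f-1)>c_0$, then $f^p-1$ is the product of $p(f-1)$ and an invertible operator. Such an $f$ is therefore trivial if it has $p$-power order. Hence $\Gamma^{p^m}=1$. So $X'\in\B_{N_m}$, and \eqref{powers} holds for all $j\geq0$.

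\emph{Third step.} An element $\sigma\in G^u$ acts on $N_n$ as a power of $\gamma^{p^{j(u)}}$. The cocycle relation, \eqref{powers} and Lemma \ref{herb} give
$$v(U_\sigma(X')-1)\geq A-\Theta+p^{j(u)}\Theta\geq A-\Theta+\psi_M(u)/p.$$
Also $\Delta^\times(X')\geq A-\Theta$ by \eqref{twist}. Proposition \ref{key} provides $Y\in\B_M$ with $v(X'^{-1}Y-1)\geq A-\Theta$. Then $v(X^{-1}Y-1)\geq A-\Theta$ as well.
\end{proof}

\begin{cor}
Let $U:G\to GL_n(\Or_{\Kb})$ be a locally constant cocycle with $v(U_\sigma-1)\geq A$ for all $\sigma$. If $A>\Theta(\delta_M)$, its class in $H^1(G_M,GL_n(\Or_{\Kb}))$ is trivial.
\end{cor}
\begin{proof}
By Hilbert's Theorem 90, $U_\sigma=U_\sigma(X)$ for some $X\in GL_n(\Kb)$. The theorem gives $Y\in GL_n(M)$ with $v(X^{-1}Y-1)>0$, and $U_\sigma=U_\sigma(Y^{-1}X)$ for $\sigma\in G_M$.
\end{proof}

\subsection{Optimality.}
We use the local class field theory of \textsc{Serre} \cite{sercl}. Let $E$ be a complete discretely valued field of mixed characteristic with algebraically closed residue field, and view its unit group $V$ as a pro-algebraic group. Then $G_E^{\rm ab}$ is the fundamental group of $V$, and the image of $G_E^t$ is the fundamental group of $V^t=\{x:v(x-1)\geq t\}$. The fundamental group is an exact functor on short exact sequences of connected groups.

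The $p$-th power map is an isomorphism $V^t\to V^{t+1}$ for $t>c_0$. It induces an injection $V/V^{>w}\to V/V^{>pw}$ for $0\leq w<c_0$. Passing to fundamental groups, and to characters in the second case, we get two facts.
\begin{itemize}
\item[(S1)] If $t>c_0$, every continuous $\chi:G_E\to\Z_p$ satisfies $\chi(G_E^{t+1})=p\chi(G_E^t)$.
\item[(S2)] A character $G_E\to\Z/p^j$ of conductor $w<c_0$ lifts to a character $G_E\to\Z/p^{j+1}$ of conductor at most $pw$.
\end{itemize}
Here the conductor of a character is its largest upper break, or $0$ if the character is trivial.

\begin{thm}\label{ncopt}
Let $M/K$ be algebraic and $0<A<\Theta(\delta_M)$. There are a finite-dimensional commutative $K$-Banach algebra $\B$ and $X\in\B_{\Kb}^\times$ with $\Delta^\times(X)\geq A$ and $d_M^\times(X)=0$.
\end{thm}
\begin{proof}
Increasing $A$, we may assume it irrational. Let $r\geq1$ be the largest integer with $A<c_{r-1}$. For $1\leq k\leq r$ put $\Rr_k=K[g]/(g^{p^k}-1)$, with
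$$v\Big(\sum_{0\leq i<p^k}a_i(g-1)^i\Big)=\min_i\,(v(a_i)+iA).$$
The roots of $(1+T)^{p^k}-1$ have valuation greater than $A$. So this is the quotient of the Gauss valuation on $K[T]$ with $v(T)=A$. Hence $\Rr_k$ is a Banach algebra, the projections $\Rr_{k}\to\Rr_{k-1}$ do not decrease valuations, and $v(g^{p^j}-1)=p^jA$ in $\Rr_k$ for $j<k$.

Extend $\alpha\bmod p^r$ to $G_{K'}$ as above. Hilbert's Theorem 90 gives $X'\in(\Rr_r)_{\Kb}^\times$ with $\sigma X'=g^{\alpha(\sigma)}X'$ for $\sigma\in G_{K'}$. Let $\B=\Rr_r\otimes_KK'$, regarded as a $K$-algebra, and let $S\ni1$ represent $G/G_{K'}$. The isomorphism $\B_{\Kb}\simeq\prod_{\tau\in S}(\Rr_r)_{\Kb}$ is isometric by (R4). Put $X=(\tau X')_{\tau\in S}$. Every component of $U_\sigma(X)$ is a power of $g$, so $\Delta^\times(X)\geq A$.

Suppose that $d_M^\times(X)>0$. We may replace $M$ by a finite subextension with the same property, since this preserves the inequality $A<\Theta(\delta_M)$. Let $E$ be the completion of $MK^\circ$. Call a character $\chi:G_E\to\Z/p^k$ \emph{admissible} if there is $W\in(\Rr_k)_{\bar E}$ with
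$$v(W-1)>0,\qquad g^{\chi(\sigma)}\sigma W=W\quad\text{for all }\sigma\in G_E.$$
For each $k$ these characters form a group. Take $Y\in\B_M$ with $v(X^{-1}Y-1)>0$. The component $\tau=1$ of $X^{-1}Y$ shows that $\alpha\bmod p^k$ is admissible for all $k\leq r$.

Let $w_j$ be the conductor of $\alpha\bmod p^{j+1}$ on $G_E$. We first find $j<r$ with $w_j>p^{j+1}A$. Put $m=\lfloor\delta_M\rfloor$; then $m<r$, because $A<\Theta(\delta_M)\leq c_m$. Put
$$t=u_*+m-\delta_M=p^{m+1}\Theta(\delta_M)>c_0.$$
For large $u$ we have $G^u\subset G_M$ and $\psi_M(u)=u-\delta_M$. So $G_E^{t+k}=G^{u_*+m+k}$ for large integers $k$. By (S1) and Lemma \ref{cyclic}(i), $p^k\alpha(G_E^t)=p^{m+k}\Z_p$. Thus $\alpha(G_E^t)=p^m\Z_p$, and $w_m\geq t>p^{m+1}A$.

Let $j\leq m$ be the least integer with $w_j>p^{j+1}A$. Since $A$ is irrational, $w_k<p^{k+1}A$ for $k<j$. If $j\geq1$, then $w_{j-1}<p^jA<c_0$. In that case (S2) gives $\alpha':G_E\to\Z/p^{j+1}$, congruent to $\alpha$ modulo $p^j$, of conductor at most $pw_{j-1}<p^{j+1}A$. If $j=0$, take $\alpha'=0$. In both cases, the conductor $w'_k$ of $\alpha'\bmod p^{k+1}$ satisfies $w_k'<p^{k+1}A$ for all $k\leq j$. Hence $B=\min_{k\leq j}(p^kA-w_k'/p)$ lies in $(0,A]$.

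Let $\sigma\in G_E^u$ be such that $\alpha'(\sigma)$ is non-zero and exactly divisible by $p^k$. Then $u\leq w_k'$, so
$$v(g^{\alpha'(\sigma)}-1)\geq p^kA\geq B+u/p.$$
Hilbert's Theorem 90 and Proposition \ref{key}, over the base field $E$, now show that $\alpha'$ is admissible.

Therefore $\chi=\alpha-\alpha':G_E\to\Z/p^{j+1}$ is admissible. It has order $p$ and conductor $w_j$. An element $W$ attached to $\chi$ has its coefficients in the cyclic extension defined by $\chi$. Let $h$ be the generator of the Galois group of this extension with $\chi(h)=p^j$. By (R3), $i(h)=w_j/p$, so
$$p^jA=v(g^{p^j}-1)=v(hW-W)\geq v(W-1)+w_j/p>p^jA.$$
This contradiction shows that $d_M^\times(X)=0$.
\end{proof}

\end{document}
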